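# Sharp phase transitions in high-dimensional detection of multiple changepoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether the mean of a $p\times n$ Gaussian matrix has constant rows. Under the alternative it has at most $K$ changepoints, each affecting at most $s$ rows, and it is separated from the null in Frobenius norm. The spacings, sizes and supports of the changes are arbitrary. We determine the detection boundary with its exact constant, for bounded or growing $K$. When $p$ and $s$ grow like powers of $n$, the results cover the whole phase diagram outside three hyperplanes.

For dense changes the constant solves a recursion over binary trees, and the least favorable changepoints form Cantor-like clusters. For sparse changes the boundary has infinitely many phases, indexed by the number of rows in which an optimal test looks for simultaneous exceedances. One test attains both boundaries. It uses neither $K$ nor $s$ and runs in time $pn^{1+o(1)}$.

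## 1 Introduction

A collection of long aligned sequences seldom contains just one change.

1. *Genetics.* In a copy number study each row is an individual. A chromosome holds many variants. Each has its own carriers, and variants may touch or overlap (Zhang et al., 2010).
2. *Neuroscience.* In a resting state scan each row is a voxel. One asks whether the recording is stationary (Aston and Kirch, 2012), without knowing how many departures to expect or how long they last.

In such data, changes that are undetectable one at a time may be detectable together. The sharp high-dimensional theory, from Chan and Walther (2015) to Liu, Gao and Samworth (2021) and Xiang and Gao (2024), does not capture this effect, because its least favorable alternatives contain a single change or a single segment. This paper finds the sharp boundary for general configurations.

We observe $X=\theta+E\in\mathbb R^{p\times n}$, where $E$ has independent $N(0,1)$ entries. An index $t\in[n-1]$ is a *changepoint* if columns $t$ and $t+1$ of $\theta$ differ. Let $\bar\theta$ be the matrix obtained by replacing each row of $\theta$ by its average. The hypotheses are

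- $H_0$: $\theta=\bar\theta$;
- $H_1$: $\theta$ has at most $K$ changepoints, at most $s$ rows change at each, and $\|\theta-\bar\theta\|_F\ge\rho$.

The answer involves the function, defined for $x,y\ge0$,

$$
F(x,y)=\sup_{1<\gamma\le2}\Big\{\frac x\gamma-\frac y{\gamma-1}\Big\}=
\begin{cases}(\sqrt x-\sqrt y)^2,& y\le x/4,\\ x/2-y,& y>x/4,\end{cases}\tag{1}
$$

and the sequence

$$
c_1=0,\qquad c_K=\max_{1\le i<K}\sqrt{1+(c_i+c_{K-i})^2}.\tag{2}
$$

Suppose that $p=n^{b+o(1)}$, $s=n^{\sigma+o(1)}$ and $2\le K=n^{\kappa+o(1)}$, with $\sigma>0$. We prove that the detection boundary is

$$
\rho_*^2=\begin{cases}
2c_K\sqrt{F(1,\kappa)\,p\log n}, & \sigma>\frac b2,\ \ \kappa<\frac12,\\[2mm]
Ks\log n\cdot\max\Big\{2F(b,\sigma+\kappa),\ \inf\limits_{j\in\mathbb N}F\big(b+\frac1j,\sigma+\frac\kappa j\big)\Big\}, & \sigma<\frac b2,\ \ \sigma+\kappa<\frac{b+1}2 .
\end{cases}
$$

In the remaining open region the transition is gradual and occurs at $\rho^2\asymp\sqrt{np}$. There we find the limiting minimax risk.

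### 1.1 Related literature in changepoint detection

For $K=1$ our problem is that of Liu, Gao and Samworth (2021), who found the minimax rate and the sharp constant for dense changes. Enikeeva and Harchaoui (2019) obtained earlier bounds. Under a coordinatewise signal condition, sharp boundaries were derived by Chan and Walther (2015), Hu et al. (2023) and Xiang and Gao (2024).

Pilliat, Carpentier and Verzelen (2023) allow any number of high-dimensional changes. They determine, up to constants, the energy at which an individual change can be found. Univariate results for that task are in Verzelen et al. (2023) and Davis and Walther (2026). Kou and Walther (2022) give the sharp boundary for detecting many blocks of a common length.

#### 1.1.1 Organization of the paper

Section 2 states the theorems and Section 3 compares them with known boundaries. Section 4 defines the test and describes the priors. Complete proofs are in Appendices A and B.

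#### 1.1.2 Notation

Limits are taken as $n\to\infty$, with $p$, $s\le p$ and $K\le n-1$ depending on $n$. We write $[n]=\{1,\dots,n\}$, $\mathbb N=\{1,2,\dots\}$ and $x_+=\max(x,0)$. Column $t$ of $\theta$ is $\theta_{:t}$, and $\bar\Phi$ is the standard normal tail function. The subscript in $\mathbb P_0$ and $\mathbb E_0$ refers to $\theta=0$. "With high probability" means with probability tending to one.

## 2 Main results

Let $\Theta_0$ and $\Theta(K,s,\rho)$ be the sets of matrices described by $H_0$ and $H_1$. The minimax risk, over possibly randomized tests, is

$$
\mathcal R(\rho)=\inf_\psi\Big\{\sup_{\theta\in\Theta_0}\mathbb E_\theta\psi+\sup_{\theta\in\Theta(K,s,\rho)}\mathbb E_\theta(1-\psi)\Big\}.
$$

Throughout, $\varepsilon\in(0,1)$ is fixed and $\psi^*$ is the test of Section 4.1. This test depends only on $n$ and $p$.

### 2.1 Dense changes

The first theorem needs no polynomial relation between $p$ and $n$.

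**Theorem 2.1.** *Let $2\le K=n^{\kappa+o(1)}$ with $0\le\kappa<1/2$, and suppose that $s^2/(p\log n)\to\infty$. Put $\rho_*^2=2c_K\sqrt{F(1,\kappa)\,p\log n}$.*

1. *(Lower Bound) $\mathcal R((1-\varepsilon)\rho_*)\to1$.*
2. *(Upper Bound) $\mathcal R((1+\varepsilon)\rho_*)\to0$, and $\psi^*$ achieves this.*

The first constants are $c_2=1$, $c_3=\sqrt2$ and $c_4=\sqrt5$. In general $c_K\le\sqrt{(K^2-1)/3}$, with equality at powers of two, and $c_K/K\to1/\sqrt3$ (Lemma B.2).

For $K=4$, the hardest signal is a segment of length about $n^{4/5}$ with a very short segment attached to each end. For large $K$ and $\kappa=0$ this pattern repeats. Short segments are joined in pairs by segments of length about $n^{3/4}$, the resulting groups are joined in pairs by segments of length about $n^{15/16}$, and so on.

### 2.2 Sparse changes

Define

$$
r_{\rm step}=F(b,\sigma+\kappa),\qquad r_{\rm seg}=\inf_{j\in\mathbb N}F\Big(b+\frac1j,\ \sigma+\frac\kappa j\Big).
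$$

**Theorem 2.2.** *Let $p=n^{b+o(1)}$, $s=n^{\sigma+o(1)}$ and $K=n^{\kappa+o(1)}$, where $0<\sigma<b/2$ and $\sigma+\kappa<(b+1)/2$. Put $\rho_*^2=\max\{2r_{\rm step},r_{\rm seg}\}\,Ks\log n$.*

1. *(Lower Bound) $\mathcal R((1-\varepsilon)\rho_*)\to1$.*
2. *(Upper Bound) $\mathcal R((1+\varepsilon)\rho_*)\to0$, and $\psi^*$ achieves this.*

Here $r_{\rm seg}>0$. Indeed $F(b+u,\sigma+\kappa u)\ge(b/2-\sigma)+u(1/2-\kappa)$, and the right side is positive at $u=0$ and $u=1$.

**Remark 2.1 (Infinitely many phases).** The function $u\mapsto F(b+u,\sigma+\kappa u)$ is convex. If $\sqrt{\sigma/b}<\kappa<1/2$, differentiation shows that its unique minimum is at $u=1/j^*$, where

$$
j^*=\frac{\kappa(1-\kappa)}{\kappa^2b-\sigma}.
$$

For example, take $b=1/2$, $\sigma=1/18$ and $1/3<\kappa<1/2$, so that $r_{\rm step}<0$. As $\kappa$ decreases from $1/2$ to $1/3$, $j^*$ runs from $3.6$ to infinity. Hence every integer $j\ge4$ is the unique minimizer on some open interval of values of $\kappa$. On that interval

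$$
\rho_*^2=\big(\sqrt{b+1/j}-\sqrt{\sigma+\kappa/j}\big)^2\,Ks\log n .
$$

### 2.3 Very many changes

In the remaining region the piecewise constant structure gives no advantage.

**Theorem 2.3.** *Suppose that $K^2/n$, $K^2s^2/(np)$ and $s/\log n$ all tend to infinity. If $\rho^2=u\sqrt{2np}$ for a fixed $u>0$, then $\mathcal R(\rho)\to2\bar\Phi(u/2)$. A chi-squared test attains this limit.*

Under the polynomial calibration with $\sigma>0$ and $K\ge2$, the three theorems cover all $(b,\sigma,\kappa)$ outside the hyperplanes $\sigma=b/2$, $\kappa=1/2$ and $\sigma+\kappa=(b+1)/2$. We do not treat the borders between the three regions, or sparse changes under other calibrations.

## 3 Connections to related works

### 3.1 Connection to the Ingster–Donoho–Jin boundary

Suppose that $n^y$ out of $n^x$ normal means equal $\sqrt{2r\log n}$ and the rest vanish, with $y<x/2$. The detection boundary is then $r=F(x,y)$ (Ingster, 1997; Donoho and Jin, 2004).

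The $j$th term of $r_{\rm seg}$ applies this formula to pairs consisting of a column and a set of $j$ rows. There are about $np^j$ such pairs. About $Ks^j$ of them are non-null, and each of these carries $j$ times the energy of one entry. The case $j=1$ ignores alignment, and the limit $j\to\infty$ gives the boundary for one known column. Remark 2.1 shows that both can be strictly suboptimal.

### 3.2 Connection to Xiang and Gao (2024) and Chan and Walther (2015)

Xiang and Gao treat one change when $\log\log\log n\sim a\log p$. They also treat boundedly many changes on a common set of rows when $\log\log n\sim a\log p$, which is the scale used by Chan and Walther. Such rapid growth is what makes $n$ enter their boundaries. In Theorem 2.2, $n$ and $p$ interact already at polynomial scale.

Theorem 2.1 also applies when $\log\log n\sim a\log p$, $s\sim p^{1-\beta}$ and $a<1-2\beta$. For bounded $K$ it gives $\rho_*^2/s=p^{(a-1+2\beta)/2+o(1)}$, which agrees with their two-sided exponent. The constants $c_K$ are invisible at the level of exponents.

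### 3.3 Connection to Liu, Gao and Samworth (2021)

For one dense change, their Theorem 5 gives $\rho_*^2=2\sqrt{p\log\log n}$ under the condition $s^2/(p\log\log n)\to\infty$. Theorem 2.1 is the counterpart for $K\ge2$. The value $c_1=0$ reflects the lower order of their boundary.

### 3.4 Connection to segment detection

Suppose that a dense signal has its energy on $K/2$ segments, as isolated variants do. Then Proposition A.1, applied to single segments as in Section A.4, gives detection above $K\sqrt{F(1,\kappa)p\log n}$. By Theorem 2.1, general configurations are harder by a factor tending to $2/\sqrt3$.

Verzelen et al. (2023) conjectured that general changepoint configurations are harder than well-spaced segments at the level of constants. Their conjecture concerns a different task, finding individual changes in one sequence, and we do not address it. Theorem 2.1 proves an effect of this kind for global testing in high dimension.

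## 4 Overview of calculations

### 4.1 Upper bound

Subtract from each row of $X$ its average, and add to the whole row one independent $N(0,1/n)$ variable. The new matrix has independent unit-variance Gaussian entries and mean $\theta-\bar\theta$. For the upper bounds we therefore assume that $\bar\theta=0$.

**Scores.** For nonempty $G\subseteq[n]$ let $Z(G)=|G|^{-1/2}\sum_{t\in G}X_{:t}$. We use two families of scores $Y_i(G)$, $i\in[N]$, each with a notion of *strength*.

- *Row scores:* $N=p$ and $Y_i(G)=|Z_i(G)|$. The strength is $(\mathbb E_\theta Z_i(G))^2/(2\log n)$.
- *Pooled score:* $N=1$ and $Y_1(G)=(\|Z(G)\|^2-p)/\sqrt{2p}$. The strength is $\|\mathbb E_\theta Z(G)\|^4/(4p\log n)$.

**Chains and designs.** Put $m=\lceil\log\log n\rceil$ and $\Gamma=e^{\sqrt{\log n}}$. A *chain* is a list $(J_1,\dots,J_d)$ of $d\le m$ disjoint nonempty intervals in $[n]$ such that each $l\ge2$ satisfies one of two conditions:

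- $1\in J_l$; or
- $|J_l|\ge|J_1|$, and at most $m|J_l|$ points lie between $J_l$ and $J_1$.

Sharp constants require combining the evidence along a chain. The difficulty is that many candidate chains share their long intervals, so their statistics are strongly dependent. We remove this dependence by conditioning.

A *design* is a collection of *cells* $c=(G_{c1},\dots,G_{cd})$, each a list of disjoint nonempty subsets of $[n]$. The sets $G_{c1}$ are called *windows*. They must have equal size, be pairwise disjoint, and be disjoint from every $G_{c'l}$ with $l\ge2$. In particular, a design has at most $n$ cells. A cell *captures* a chain if

$$
G_{cl}\subseteq J_l\quad\text{and}\quad|G_{cl}|\ge(1-6/m)|J_l|\qquad\text{for all }l .
$$

Lemma B.3 constructs $e^{O(m^2)}$ designs that together capture every chain.

**Counts.** Fix a family of scores, one of these designs, and integer thresholds $1\le z_1,\dots,z_d\le\log n$. Let

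$$
B_c=\#\{i\in[N]:Y_i(G_{cl})>z_l\text{ for all }l\},\qquad S_j=\sum_c\binom{B_c}j .
$$

Under the null, $B_c$ has the law of $B\sim\mathrm{Bin}(N,q)$ for a known $q$. Let $\mathcal F$ be generated by the columns outside the windows, and put

$$
\widehat S_j=\mathbb E_0(S_j\mid\mathcal F),\qquad V_j=\mathrm{Var}_0(S_j\mid\mathcal F),\qquad v_j=n\,\mathrm{Var}\binom Bj .
$$

**The test.** The test $\psi^*$ rejects if one of the following holds for some choice of scores, design and thresholds.

- **(T1)** For some interval $G$ whose length is a power of two, some $Y_i(G)$ has null $p$-value below $1/(\Gamma nN)$. If $G$ contains $1$ or $n$, the cutoff is $1/(\Gamma N)$ instead.
- **(T2)** $\max_cB_c>Nq+\Gamma\sqrt{1+Nq}$.
- **(T3)** For some $j\le m$, either $V_j>\Gamma v_j$ or $S_j-\widehat S_j>\Gamma\sqrt{v_j}$.

All scores can be computed from partial sums. Given $\mathcal F$, the $B_c$ are independent binomials under the null, so $\widehat S_j$ and $V_j$ are explicit. The total cost is $pn^{1+o(1)}$ arithmetic operations. The tuning is chosen for the asymptotic analysis and is not meant for moderate $n$.

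### 4.2 Lower bound

A *$(\pi',\mu)$-vector* has $p$ independent entries, equal to $\mu$ or $-\mu$ with probability $\pi'/2$ each and to zero otherwise. Observed in standard Gaussian noise, it has likelihood ratio

$$
\Lambda(z)=\prod_{i=1}^p\{1+D(z_i)\},\qquad D(z)=\pi'\big(e^{-\mu^2/2}\cosh(\mu z)-1\big).\tag{3}
$$

For dense changes we put such vectors on segments indexed by a binary tree. The energy of a segment is proportional to the square root of its strength. The signal stays hidden as long as the strengths along each path sum to less than $F(1,\kappa)$. Maximizing the energy under these constraints gives (2).

The hierarchy resembles the generalized random energy model of Derrida (1985). We analyze it with fractional moments, in the spirit of Kahane and Peyrière (1976).

For sparse changes two priors compete. The first gives each affected row one step. The second uses segments of length one, which cost two changes each but can hide among $n$ locations.

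## A Proofs

We prove the lower bounds first, then the upper bounds, and finally Theorem 2.3. We pass to subsequences freely. In particular, $K$ is either constant or tends to infinity.

For a lower bound it suffices to find a prior that gives mass $1-o(1)$ to the alternative and whose mixture is at total variation distance $o(1)$ from $\mathbb P_0$. We use three elementary facts.

- Put $\Delta_\gamma(r;x,y)=\gamma(\gamma-1)r-(\gamma-1)x+\gamma y$. By (1),
$$
r<F(x,y)\ \Longrightarrow\ \Delta_\gamma(r;x,y)<0\ \text{ for some }\gamma\in(1,2].\tag{4}
$$
- Suppose that $p\pi'/\log n\to\infty$. By Chernoff's bound, with high probability each of at most $n$ given $(\pi',\mu)$-vectors has $(1+o(1))p\pi'$ nonzero entries.
- The function $\chi(z)=\min(z^2,|z|)$ satisfies $\chi(z_1+\dots+z_k)\le k^2\sum_i\chi(z_i)$.

### A.1 Lower Bound for Theorem 2.1

Write $f=F(1,\kappa)>0$ and fix a small $\eta>0$. Since $s\le p$, the assumption implies $s/\log n\to\infty$ and $p/\log n\to\infty$. If $K$ is constant, let $k=K$. Otherwise fix $k$ with $c_k\ge(1-\eta)k/\sqrt3$.

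**Step 1: scales.** By Lemma B.2 and a small perturbation, there are a binary tree with $k-1$ nodes and numbers $r_v>0$ with the following properties:

- $\sum_v\sqrt{r_v}\ge(1-\eta)c_k\sqrt f$;
- the sums $R_v$ of the $r_w$ along the path from the root $o$ to $v$ are distinct and less than $f$.

Choose $\beta>1$ with $\beta R_v<f$ for all $v$. The function $F(\cdot,\kappa)$ is continuous, convex and strictly increasing, and it vanishes at $2\kappa$. So the equations $F(a_v,\kappa)=\beta R_v$ define distinct numbers $a_v\in(2\kappa,1)$, which increase along paths. Put $\ell_v=\lceil n^{1-a_v}\rceil$.

Write $v^-$ for the parent of $v$. For a subtree $A$ containing the root, let

$$
r_A=\sum_{v\in A}r_v,\qquad H_A=a_o+\sum_{v\in A\setminus\{o\}}(a_v-a_{v^-}).
$$

We claim that

$$
F(H_A,\kappa)\ge\beta r_A>r_A.\tag{5}
$$

This holds for $A=\{o\}$. Suppose that we add a node $v$ whose parent lies in $A$. Since $H_A\ge a_{v^-}$, convexity shows that $F(H_A,\kappa)$ grows by at least $F(a_v,\kappa)-F(a_{v^-},\kappa)=\beta r_v$. Induction gives (5).

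**Step 2: the prior.** Take $M=\lfloor n/(5\ell_o)\rfloor=n^{a_o+o(1)}$ disjoint blocks of $5\ell_o$ consecutive columns. In an *active* block, each node $v$ receives a box $Q_v$ of $5\ell_v$ consecutive columns. The box $Q_o$ is the block itself. The box of a left child of $v$ is placed uniformly within the first $2\ell_v$ columns of $Q_v$, and the box of a right child within the last $2\ell_v$ columns. These placements are independent, and $\omega$ denotes all of them.

Define segments $I_v$ from the bottom of the tree upward. The segment $I_v$ begins just after the last segment of the left subtree of $v$ and ends just before the first segment of the right subtree. If a subtree is empty, use the corresponding end of $Q_v$. The $k-1$ segments tile an interval, and

$$
I_v\subseteq Q_v,\qquad \ell_v\le|I_v|\le5\ell_v .
$$

Set every column of $\theta$ in $I_v$ equal to $|I_v|^{-1/2}\xi_v$. Here the $\xi_v$ are independent $(\pi',\mu_v)$-vectors with

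$$
\pi'=\frac s{4p},\qquad p\pi'\mu_v^2=2\sqrt{r_v\,p\log n}.\tag{6}
$$

Our assumption on $s$ gives $\mu_v\to0$. All other columns are zero.

If $K$ is constant, activate one uniformly chosen block and put $\pi=1/M$. Otherwise activate the blocks independently with probability $\pi=(1-\eta)K/(kM)$. In both cases $M\pi=n^{\kappa+o(1)}$.

With high probability there are at most $K$ changepoints, and each involves at most $(1+o(1))s/2$ rows. Only $O(K\ell_o)=o(n)$ columns are nonzero, so Cauchy–Schwarz gives $\|\bar\theta\|_F^2=o(\|\theta\|_F^2)$. Using $c_K\le K/\sqrt3$ when $K\to\infty$, we obtain

$$
\|\theta-\bar\theta\|_F^2\ge(1-\eta)^3(1-o(1))\rho_*^2 .
$$

For small $\eta$, the prior therefore concentrates on $\Theta(K,s,(1-\varepsilon)\rho_*)$.

**Step 3: the likelihood ratio.** Let $\Lambda_v(I)$ be (3) with the parameters (6), evaluated at $Z(I)$. The likelihood ratio of an active block is $L=\mathbb E_\omega L_\omega$, where $L_\omega=\prod_v\Lambda_v(I_v)$. By Lemma B.5, it suffices to show that $M\,\mathbb E_0\chi(\pi(L-1))\to0$.

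We have $\chi(\pi(L-1))\le\pi^2+\pi L\min(1,\pi L)$, and $M\pi^2=n^{2\kappa-a_o+o(1)}\to0$. Write $\mathbb E^\omega[\,\cdot\,]=\mathbb E_0[L_\omega\,\cdot\,]$. It remains to prove that, uniformly in $\omega$,

$$
M\pi\,\mathbb E^\omega\min(1,\pi L)\to0.\tag{7}
$$

Fix $\omega$. Let $\omega'$ be an independent placement, with boxes $Q'_v$ and segments $I'_v$. Because the boxes are nested, the set $A(\omega')=\{v:Q_v\cap Q'_v\ne\emptyset\}$ is a subtree containing the root. Given the previously placed boxes, $Q_v'$ meets $Q_v$ with probability at most $10\ell_v/\ell_{v^-}$. Hence

$$
\pi\,\mathbb P\{A(\omega')=A\}\le n^{\kappa-H_A+o(1)}.\tag{8}
$$

Decompose $L=\sum_AL_A$, where $L_A=\mathbb E_{\omega'}[L_{\omega'};A(\omega')=A]$. Fix $A$ and $\gamma\in(1,2]$, and put $W=\prod_{v\in A}\Lambda_v(I_v)$. Hölder's inequality gives

$$
\mathbb E^\omega L_A^{\gamma-1}\le\big(\mathbb E^\omega[L_AW^{\gamma-2}]\big)^{\gamma-1}\big(\mathbb E^\omega W^{\gamma-1}\big)^{2-\gamma}.\tag{9}
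$$

Since the $I_v$ are disjoint, Lemma B.6 gives $\mathbb E^\omega W^{\gamma-1}=n^{\gamma(\gamma-1)r_A+o(1)}$. Next,

$$
\mathbb E^\omega[L_{\omega'}W^{\gamma-2}]=\mathbb E_0\Big[\prod_v\Lambda_v(I_v')\prod_{v\in A}\Lambda_v(I_v)^{\gamma-1}\prod_{v\notin A}\Lambda_v(I_v)\Big].
$$

Suppose that $A(\omega')=A$, and consider the overlaps that appear in Lemma B.6.

- For $v\ne w$, the overlap of $I_v$ and $I_w'$ is $o(1)$, because their lengths have different orders.
- For $v\notin A$, the overlap of $I_v$ and $I_v'$ is zero.
- For $v\in A$, the overlap of $I_v$ and $I_v'$ is at most one.

The exponent in that lemma is therefore at most

$$
\{(\gamma-1)(\gamma-2)+2(\gamma-1)\}r_A+o(1)=\gamma(\gamma-1)r_A+o(1).
$$

Combining this with (8) and (9),

$$
M\pi\,\mathbb E^\omega\min(1,\pi L_A)\le M\pi\,\mathbb E^\omega(\pi L_A)^{\gamma-1}\le n^{\Delta_\gamma(r_A;H_A,\kappa)+o(1)}.
$$

By (4) and (5), this tends to zero for a suitable $\gamma=\gamma(A)$. Summing over the finitely many $A$ proves (7). ∎

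### A.2 Lower Bound for Theorem 2.2

Let $\mu^2=2r\log n$ and fix a small $\eta>0$. Consider any mixture of Gaussian shifts of norm $\mu$, with likelihood ratio $L$. For $1<\gamma\le2$, Jensen's inequality gives

$$
\mathbb E_0|L-1|^\gamma\le1+\mathbb E_0L^\gamma\le2n^{\gamma(\gamma-1)r}.\tag{10}
$$

**Case 1: $2r_{\rm step}\ge r_{\rm seg}$.** Here $r_{\rm step}>0$, so $\sigma+\kappa<b/2$. Take $r=(1-\eta)r_{\rm step}$.

Activate each row independently with probability $\pi=(1-\eta)Ks/p$. Give an active row a centered mean vector of norm $\mu$ with one changepoint, chosen uniformly from $[K]$. With high probability, each of the $K$ locations is used by $(1-\eta+o(1))s$ rows. The energy is then $((1-\eta)^2+o(1))\rho_*^2$.

By (10) and (4), for a suitable $\gamma$,

$$
p\,\mathbb E_0\chi(\pi(L-1))\le p\pi^\gamma\,\mathbb E_0|L-1|^\gamma\le n^{\Delta_\gamma(r;b,\sigma+\kappa)+o(1)}\to0 .
$$

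Lemma B.5, with the rows as blocks, completes this case.

**Case 2: $2r_{\rm step}<r_{\rm seg}$.** Here $\kappa>0$, since $\kappa=0$ would give $r_{\rm step}=r_{\rm seg}>0$. Take $r=(1-\eta)r_{\rm seg}$.

Activate each of the $M=\lfloor n/2\rfloor$ even-numbered columns independently with probability $\pi=(1-\eta)K/(2M)$. An active column is a $(\pi',\mu)$-vector with $\pi'=(1-\eta)s/p$, and all other columns are zero. With high probability the constraints involving $K$ and $s$ hold, and $\|\theta\|_F^2=((1-\eta)^2+o(1))\rho_*^2$. The signs are independent, so $\mathbb E\|\bar\theta\|_F^2=n^{-1}\mathbb E\|\theta\|_F^2$ and centering is negligible.

Expand (3) as $\Lambda-1=\sum_{j\ge1}U_j$, where $U_j=e_j(D_1,\dots,D_p)$ is the $j$th elementary symmetric polynomial. The $D_i$ are independent and centered under $\mathbb P_0$. Hence

$$
U_j=\sum_iD_i\,e_{j-1}(D_1,\dots,D_{i-1})
$$

is a sum of martingale differences. The inequality of von Bahr and Esseen (1965) states that $\mathbb E|\sum d_i|^\gamma\le2\sum\mathbb E|d_i|^\gamma$ for martingale differences $d_i$ and $1\le\gamma\le2$. Induction on $j$ and (10) give

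$$
\mathbb E_0|U_j|^\gamma\le\big(2p\,\mathbb E_0|D_1|^\gamma\big)^j,\qquad 2p\,\mathbb E_0|D_1|^\gamma\le n^{\Delta_\gamma(r;b,\sigma)+o(1)}.
$$

For each fixed $j$, (4) provides $\gamma=\gamma(j)$ such that

$$
M\,\mathbb E_0\chi(\pi U_j)\le M\pi^\gamma\,\mathbb E_0|U_j|^\gamma\le n^{j\Delta_\gamma(r;\,b+1/j,\,\sigma+\kappa/j)+o(1)}\to0 .
$$

We also have $r<r_{\rm seg}\le F(b,\sigma)$. So there are $\gamma$ and $c>0$ with $2p\,\mathbb E_0|D_1|^\gamma\le n^{-c}$ for large $n$. Fix $j_0>1/c$. Minkowski's inequality gives

$$
M\,\mathbb E_0\chi\Big(\pi\sum_{j>j_0}U_j\Big)\le n\Big(\sum_{j>j_0}n^{-cj/\gamma}\Big)^\gamma\to0 .
$$

Adding these $j_0+1$ pieces shows that $M\,\mathbb E_0\chi(\pi(\Lambda-1))\to0$. Lemma B.5 finishes the proof. ∎

### A.3 Errors of the test $\psi^*$

#### Type I error

By a union bound, (T1) has null probability $O(\log n/\Gamma)$.

Now fix the scores, design and thresholds. Bernstein's inequality bounds the probability of (T2) by $ne^{-\Gamma/3}=o(1/\Gamma)$. The $B_c$ are independent given $\mathcal F$, so

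$$
\mathbb E_0(S_j-\widehat S_j)^2=\mathbb E_0V_j\le\sum_c\mathrm{Var}_0\binom{B_c}j\le v_j .
$$

By Markov's inequality, (T3) has probability at most $2/\Gamma$ for each $j$. There are $e^{O(m^2)}=o(\Gamma)$ choices in all, so the Type I error tends to zero.

#### Type II error

It suffices to treat an arbitrary sequence of alternatives. An *atom* is an index $i\in[N]$ together with a chain, such that the mean is constant on each interval of the chain. Here "the mean" is row $i$ of $\theta$ for row scores, and the whole column for the pooled score.

The strength of an atom is the sum of the strengths of its intervals. Two atoms are *disjoint* if their indices differ or their chains have no point in common.

**Proposition A.1.** *Fix $k\in\mathbb N$ and $\eta,r_0>0$. Suppose that $\theta$ has a nonempty family of pairwise disjoint atoms. Suppose that each atom has strength at least $r_0$ and consists of at most $k$ intervals, all of strength at least $\eta$. Then $\psi^*$ rejects with high probability in either of the following cases.*

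*(a) The score is pooled, $\log n=o(p)$, there are at least $n^{\kappa-o(1)}$ atoms, and $r_0>F(1,\kappa)$.*

*(b) The scores are row scores, $p=n^{b+o(1)}$, and there are at least $n^{\sigma+\kappa-o(1)}$ atoms, with $\sigma>0$. There is a set of at most $n^{\kappa+o(1)}$ points containing an endpoint of the first interval of every atom. Finally, $r_0>F(b+1/j,\sigma+\kappa/j)$ for some fixed $j\in\mathbb N$.*

*Proof.* In case (a) put $b=\sigma=0$ and $j=1$. Choose $r\in(0,r_0)$ with $r>F(b+1/j,\sigma+\kappa/j)$.

**Step 1: a regular subfamily.** Cap the interval strengths at $r_0$ and round them down to multiples of a sufficiently small constant. For each atom, the rounded strengths are positive and their sum exceeds $r$. Scale them down so that their sum is $r$.

There are boundedly many outcomes of this rounding, and $n^{o(1)}$ designs. So a fraction $n^{-o(1)}$ of the atoms share one outcome $(r_1,\dots,r_d)$ and are captured by one design. For large $n$, the capturing sets $G_{cl}$ have strength at least $r_l$. Keep $n^{\sigma+\kappa+o(1)}$ of these atoms.

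Disjoint atoms captured by the same cell have different indices. In case (b), Lemma B.3 shows that at most $n^{\kappa+o(1)}$ cells are involved. Divide the atoms within each cell into groups of a common size $n^{\sigma+o(1)}$, small enough that at most half of all the atoms are left over. This gives $n^{\kappa+o(1)}$ groups. In case (a), each atom is its own group.

**Step 2: a coupling.** For a constant $\tau>0$ to be chosen, use the thresholds $z_l=\lceil\tau\sqrt{2r_l\log n}\rceil$. By Lemma B.4, $q=n^{-\tau^2r+o(1)}$.

The window indicators $\mathbf 1\{Y_i(G_{c1})>z_1\}$ are independent of each other and of $\mathcal F$. Each has at least its null success probability. Thin them independently so that each has exactly its null success probability. Let $S_j^0$ be the count computed from the thinned indicators. Under $\mathbb P_\theta$ and given $\mathcal F$, it has mean $\widehat S_j$ and variance $V_j$.

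Say that an atom *succeeds* if its index is counted in its cell before thinning but not after. These events are independent, because the atoms are disjoint. By Lemma B.4, each has probability at least $n^{-(\tau-1)^2r-o(1)}$ if $\tau\ge1$, and probability $1-o(1)$ if $\tau<1$.

Let $T_g$ be the number of successes in group $g$. The map $x\mapsto\binom xj$ is superadditive on the nonnegative integers, so

$$
S_j\ge S_j^0+\sum_g\binom{T_g}j .
$$

If $V_j>\Gamma v_j$, then (T3) rejects. Otherwise, Chebyshev's inequality gives $S_j^0\ge\widehat S_j-\Gamma\sqrt{v_j}$ with conditional probability at least $1-1/\Gamma$. So (T3) rejects with high probability whenever

$$
\sum_g\binom{T_g}j>2\Gamma\sqrt{v_j}\quad\text{with high probability.}\tag{11}
$$

The same conclusion holds with $1$ in place of $j$.

**Step 3: the choice of $\tau$.** If $\sigma=\kappa=0$, we are in case (a) and $r>1$. Take $\tau<1$ with $\tau^2r>1$. Then $\Gamma\sqrt{v_1}\le\Gamma\sqrt{nq}\to0$, and a given atom succeeds with high probability. So (11) holds.

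Otherwise take $\tau$ from Lemma B.1, applied with $(x,y)=(b+1/j,\sigma+\kappa/j)$. Put $\lambda=b-\tau^2r$ and $\delta=\sigma-(\tau-1)^2r$. Then $Nq=n^{\lambda+o(1)}$ and

$$
\kappa+j\delta>\tfrac12(1+j\lambda)_+.\tag{12}
$$

One of the following three cases holds.

*Case 1: $\delta>\lambda_+/2$.* Take a cell containing a group. Its count $B_c$ is a sum of independent indicators, each with mean at least $q$. The group contributes an excess, so that $\mathbb E_\theta B_c-Nq\ge n^{\delta-o(1)}$. Since $\mathrm{Var}_\theta B_c\le\mathbb E_\theta B_c$, Chebyshev's inequality shows that (T2) rejects with high probability.

*Case 2: $\lambda\ge0$ and $\delta\le\lambda/2$.* Now (12) implies $\kappa+\delta>(1+\lambda)/2$. The sum $\sum_gT_g$ of independent indicators has mean at least $n^{\kappa+\delta-o(1)}$, while $v_1\le n^{1+\lambda+o(1)}$. So (11) holds with $1$ in place of $j$.

*Case 3: $\lambda<0$ and $\delta\le0$.* Since $Nq\to0$, we have $v_j=O(n(Nq)^j)\le n^{1+j\lambda+o(1)}$. Each group has at least $j$ atoms, and the binomial formula gives $\mathbb P_\theta(T_g\ge j)\ge n^{j\delta-o(1)}$. The number of groups with $T_g\ge j$ is thus a sum of independent indicators with mean at least $n^{\kappa+j\delta-o(1)}$. By (12), this mean tends to infinity and (11) holds. ∎

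### A.4 Upper Bound for Theorem 2.1

Write $f=F(1,\kappa)$. After adding artificial changepoints if necessary, $\theta$ is constant on consecutive segments $I_0,\dots,I_K$. Let $x_l$ be the square root of the pooled strength of $I_l$. Then

$$
\sum_{l=0}^Kx_l=\frac{\|\theta\|_F^2}{2\sqrt{p\log n}}\ge(1+\varepsilon)^2c_K\sqrt f .
$$

Every interval contains, at either end, a subinterval of more than half its length whose length is a power of two. By Lemma B.4, the two critical values in (T1) are $(1+o(1))\sqrt{2\log n}$ and $o(\sqrt{\log n})$. So (T1) rejects with high probability if some $x_l>3$, or if $x_0+x_K$ stays away from zero. We may therefore assume that every $x_l\le3$ and that $x_0+x_K\to0$.

Let $k=K$ if $K$ is constant, and otherwise fix an integer $k>1+4/\varepsilon$. Split $I_1,\dots,I_{K-1}$ into runs of $k-1$ consecutive segments. A remainder occurs only when $K\to\infty$, and it contributes at most $3k=o(c_K)$ to the sum.

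By Lemma B.2, the number of runs is eventually at most $(1+\varepsilon/2)c_K/c_k$. The sum of the $x_l$ over a run is at most $3k$. Hence a fraction of the runs that is bounded away from zero satisfy

$$
\sum_{l\in\text{run}}x_l\ge(1+\varepsilon)c_k\sqrt f .
$$

Arrange each such run as a Cartesian tree (Vuillemin, 1980). The root is a longest segment, and its two subtrees are built recursively from the segments to its left and to its right. By Lemma B.2, some path from the root has $\sum x_l^2\ge(1+\varepsilon)^2f$. Delete from this path the segments of strength below $\varepsilon f/k$. The remaining strength is at least $(1+\varepsilon)f$.

List the remaining segments starting with the deepest. A node is at least as long as its descendants. Every segment lying between a node and one of its descendants is also a descendant of that node. So the list is a chain as soon as $m\ge k$.

We have found a nonempty family of $n^{\kappa+o(1)}$ disjoint atoms. Proposition A.1(a) applies. ∎

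### A.5 Upper Bound for Theorem 2.2

Let $w=\max\{r_{\rm step},r_{\rm seg}/2\}>0$. Cut each row at its own changepoints. Rows with no changepoint vanish, since $\bar\theta=0$. The row strengths of all the segments add up to

$$
\frac{\|\theta\|_F^2}{2\log n}\ge(1+\varepsilon)^2wKs .
$$

As in Section A.4, (T1) allows us to assume that each strength is at most $3(1+b)$.

A row with $k\ge1$ changepoints has segments $I_0,\dots,I_k$. Partition them into weighted *bundles*.

- If $k$ is odd, take $\{I_0,I_k\}$ with weight 1, and $\{I_1,I_2\},\dots,\{I_{k-2},I_{k-1}\}$ with weight 2 each.
- If $k$ is even, take $\{I_0,I_1,I_2\},\{I_3,I_4\},\dots,\{I_{k-1},I_k\}$ with weight 2 each.

The weights in the row sum to $k$. So the total weight over all rows is at most $Ks$. Bundle strengths are bounded, so at least a constant multiple of $Ks$ bundles have strength at least $(1+\varepsilon)w$ times their weight.

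From these bundles delete the segments of strength below $\varepsilon w/6$. Each bundle retains strength at least $(1+\varepsilon/2)w$ times its weight. List first the shortest remaining segment other than $I_0$, or $I_0$ if it alone remains. Each bundle is now an atom, and these atoms are disjoint.

Suppose that at least half of them have weight 2. Their strength is at least $(1+\varepsilon/2)r_{\rm seg}$, and their first intervals have endpoints in a set of $O(K)$ points. Proposition A.1(b) applies for some $j$.

Otherwise at least half have weight 1. Their first intervals have $1$ or $n$ as an endpoint, and their strength is at least

$$
(1+\varepsilon/2)w>r_{\rm step}=\lim_{j\to\infty}F(b+1/j,\sigma+\kappa).
$$

Proposition A.1(b) applies with $(\sigma+\kappa,0)$ in place of $(\sigma,\kappa)$ and with $j$ large. ∎

### A.6 Proof of Theorem 2.3

This is an instance of the Gaussian asymptotics of Ingster and Suslina (2003).

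The statistic $\|X-\bar X\|_F^2$ is chi-squared with $p(n-1)$ degrees of freedom and noncentrality $\|\theta-\bar\theta\|_F^2$. Reject when it exceeds $p(n-1)+\rho^2/2$. By stochastic monotonicity and the central limit theorem, the risk tends to $2\bar\Phi(u/2)$.

For the lower bound fix $u'>u$. Activate each column independently with probability $\pi=K/(4n)$. Make an active column a $(\pi',\mu)$-vector with

$$
\pi'=\frac s{4p},\qquad np\pi\pi'\mu^2=u'\sqrt{2np}.
$$

As in Section A.2, $\theta\in\Theta(K,s,\rho)$ with high probability. The assumptions give $\mu\to0$ and

$$
\nu:=p\,\mathbb E_0D^2=p\pi'^2(\cosh\mu^2-1)\sim\frac{u'^2}{n\pi^2}\to0 .
$$

Hence $\mathrm{Var}_0\Lambda\sim\nu$. We also have $\|D\|_4^2=O(\nu/p)$, so the partial products in (3) are bounded in $L^4$. Burkholder's inequality, applied to $\Lambda-1=\sum_iD_i\prod_{i'<i}(1+D_{i'})$, then gives $\|\Lambda-1\|_4^2=O(\nu)$.

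The full likelihood ratio is $L=\prod_t(1+\zeta_t)$, where the $\zeta_t=\pi(\Lambda(X_{:t})-1)$ are independent and centered. They satisfy $n\mathbb E_0\zeta_t^2\to u'^2$ and $n\mathbb E_0\zeta_t^4\to0$. By Lyapunov's theorem and a Taylor expansion, $\log L$ converges in law to $N(-u'^2/2,u'^2)$. The Bayes risk $\mathbb E_0\min(1,L)$ therefore tends to $2\bar\Phi(u'/2)$. Let $u'\downarrow u$. ∎

## B Technical Lemmas

**Lemma B.1.** *If $y>0$ and $r>\max\{0,F(x,y)\}$, there is $\tau\ge1$ with $y-(\tau-1)^2r>\frac12(x-\tau^2r)_+$.*

*Proof.* If $r<y$, take $\tau=2$ and use $r>F(x,y)\ge x/2-y$.

If $r\ge y$, then $(\sqrt r+\sqrt y)^2>x$. For $y\le x/4$ this follows from $r>F(x,y)$, and otherwise from $4y>x$. Take $\tau$ slightly below $1+\sqrt{y/r}$. The left side is then positive and the right side is zero. ∎

**Lemma B.2.** *Consider binary trees with $k-1$ nodes, in which a node may have a left child, a right child, both or neither. Consider weights $x_v\ge0$ with $\sum x_v^2\le1$ along every path from the root. The maximum of $\sum_vx_v$ over all such trees and weights is $c_k$.*

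*Moreover, $c_k^2\le(k^2-1)/3$, with equality when $k$ is a power of two, and $c_k/k\to1/\sqrt3$.*

*Proof.* The empty tree gives $c_1=0$. Suppose that the root has weight $x$ and that its subtrees have $i-1$ and $k-i-1$ nodes. By induction and scaling, the largest possible sum is $x+\sqrt{1-x^2}\,(c_i+c_{k-i})$. Maximizing over $x$ and $i$ gives (2).

The upper bound follows by induction from

$$
\big(\sqrt{i^2-1}+\sqrt{j^2-1}\big)^2\le(i+j)^2-4,
$$

which holds because $(i^2-1)(j^2-1)\le(ij-1)^2$. The inequality $c_{2k}^2\ge1+4c_k^2$ gives equality at powers of two. Finally, $c_{i+j}\ge c_i+c_j$, so $c_k/k$ converges by Fekete's lemma. The powers of two identify the limit. ∎

The next lemma uses dyadic approximation of intervals, as in Arias-Castro, Donoho and Huo (2005).

**Lemma B.3.** *For large $n$ there are $e^{O(m^2)}$ designs such that every chain is captured by a cell of one of them. Within one design, captured chains whose first intervals have the same left endpoint are captured by the same cell. The same holds for right endpoints.*

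*Proof.* Fix a chain. Let $h_l$ be the largest power of two not exceeding $\max(1,|J_l|/m)$. Let $J_l^\circ$ be the union of the blocks $((i-1)h_l,ih_l]$ contained in $J_l$. It consists of fewer than $2m$ blocks, and $|J_l^\circ|\ge(1-2/m)|J_l|$.

Consider the translates $W_\nu=J_1^\circ+\nu m^3h_1$ for $\nu\in\mathbb Z$. This family is determined by $h_1$, the number of blocks, and a residue modulo $m^3$. For $l\ge2$ define intervals $J_{\nu l}$ as follows.

- If $1\in J_l$, put $J_{\nu l}=J_l^\circ$ for all $\nu$, and discard the translates that meet $J_l^\circ$. This interval is determined by $h_l$ and its number of blocks.
- Otherwise record $h_l$, the number of blocks in $J_l^\circ$, and the displacement of $J_l^\circ$ from the $h_l$-block containing $\min W_0$. The displacement is $O(m^2)$ blocks. Define $J_{\nu l}$ from $\min W_\nu$ by the same rule.

Let $W$ be the union of the remaining translates. Form the cells $(W_\nu,J_{\nu2}\setminus W,\dots,J_{\nu d}\setminus W)$, and keep those whose sets are nonempty, disjoint and contained in $[n]$. This is a design. It is determined by $d\le m$ records, each taking $O(m^4\log n)$ values. So $e^{O(m^2)}$ designs arise in this way.

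We check that the cell $\nu=0$ captures the chain. The translate $W_0$ is not discarded, and an interval $J_l^\circ$ of the first kind does not meet $W$. An interval $J_l$ of the second kind lies among the first $x=(m+2)|J_l|$ points on one side of $W_0$. Moving away from $W_0$, each period begins with a gap. So the number of these points in $W$ is at most

$$
\frac{x|W_0|}{m^3h_1}\le\frac{2x}{m^2}\le\frac{4|J_l|}m .
$$

Thus at most a fraction $6/m$ of each $J_l$ is lost.

Finally, two intervals with a common left or right endpoint are nested. If both are first intervals of captured chains, the larger contains both windows. For $m>12$ it is shorter than two windows, so the two cells coincide. ∎

**Lemma B.4.** *Each score is stochastically increasing in the strength. Fix $r,\tau>0$ and let $z=(\tau+o(1))\sqrt{2r\log n}$. For the pooled score, assume that $\log n=o(p)$. Then $\mathbb P_0(Y>z)=n^{-\tau^2r+o(1)}$. Uniformly over strengths at least $r$, the probability that $Y>z$ is at least $n^{-(\tau-1)^2r-o(1)}$ if $\tau\ge1$, and tends to one if $\tau<1$.*

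*Proof.* A noncentral chi-squared variable is stochastically increasing in its noncentrality. So we need only consider strengths $r'\in\{0,r\}$. For row scores the claims follow from Mills' ratio.

For the pooled score let $\xi=\mathbb E_\theta Z$. For $|\lambda|<1/2$,

$$
\log\mathbb E e^{\lambda(\|Z\|^2-p)}=-\frac p2\log(1-2\lambda)-\lambda p+\frac{\lambda\|\xi\|^2}{1-2\lambda}.
$$

Fix a real $u$ and take $\lambda=u\sqrt{\log n/(2p)}\to0$. The right side becomes $(u^2/2+u\sqrt{2r'}+o(1))\log n$. By the Gärtner–Ellis theorem, $Y/\sqrt{\log n}$ satisfies a large deviation principle with speed $\log n$ and rate function $(x-\sqrt{2r'})^2/2$. The claims follow. ∎

**Lemma B.5.** *Consider $M$ blocks of data that are independent and identically distributed under $\mathbb P_0$. Suppose that an active block has likelihood ratio $L$, and that $h=M\,\mathbb E_0\chi(\pi(L-1))\to0$. Then the total variation distance to $\mathbb P_0$ tends to zero under each of the following schemes:*

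1. *the blocks are activated independently with probability $\pi$;*
2. *$\pi=1/M$, and one uniformly chosen block is activated.*

*Proof.* Let $\zeta_i=\pi(L_i-1)$ for block $i$.

In the first scheme, $(\sqrt{1+\zeta_i}-1)^2\le\chi(\zeta_i)$. Squared Hellinger distance is subadditive over products, so it is at most $h$.

In the second scheme the likelihood ratio is $1+\sum_i\zeta_i$. Split each $\zeta_i$ according to whether $|\zeta_i|\le1$, and center both parts. This gives $\mathbb E_0|\sum_i\zeta_i|\le\sqrt h+2h$. ∎

**Lemma B.6.** *In the setting of (6), fix finitely many nodes $v_l$, not necessarily distinct, and exponents $\alpha_l\ge0$. For intervals $J_l$, define the overlaps $O_{ll'}=|J_l\cap J_{l'}|^2/(|J_l||J_{l'}|)$. Then, uniformly over the intervals,*

$$
\mathbb E_0\prod_l\Lambda_{v_l}(J_l)^{\alpha_l}=n^{\mathcal E+o(1)},\qquad
\mathcal E=\sum_l\alpha_l(\alpha_l-1)r_{v_l}+2\sum_{l<l'}\alpha_l\alpha_{l'}\sqrt{r_{v_l}r_{v_{l'}}}\,O_{ll'} .
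$$

*Proof.* The rows are independent and identically distributed, so consider one row. Let $1+D_l$ be its factor in $\Lambda_{v_l}(J_l)$. Then $\mathbb E_0D_l=0$ and $D_l\ge-1/4$. Since $\mu_{v_l}\to0$, for each fixed $q\ge1$ we have

$$
\|D_l\|_q=O(\pi'\mu_{v_l}^2)=O\big(\sqrt{\log n/p}\big)=o(1).
$$

A Gaussian integral gives, also when $l=l'$,

$$
\mathbb E_0D_lD_{l'}=\pi'^2\big\{\cosh\big(\mu_{v_l}\mu_{v_{l'}}\sqrt{O_{ll'}}\big)-1\big\}=\big(2\sqrt{r_{v_l}r_{v_{l'}}}\,O_{ll'}+o(1)\big)\frac{\log n}p .
$$

Expand $\prod_l(1+D_l)^{\alpha_l}$ to second order. The remainder is at most $C\sum_l(|D_l|^3+|D_l|^C)$ for a constant $C\ge3$, so its expectation is $o(\log n/p)$. One row therefore contributes $1+(\mathcal E+o(1))\log n/p$. Raising this to the power $p$ proves the lemma. ∎
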